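\documentclass[aps,rmp,reprint,amsmath,amssymb,onecolumn]{revtex4-1}

\newcommand{\gd}{\dot\gamma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{Steady flow of amorphous solids: Exactly solvable elastoplastic models in finite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elastoplastic models describe the flow of amorphous solids as a succession of local slips coupled by Eshelby's propagator. Their analytical theory rests almost entirely on mean-field approximations. We introduce two such models, with a local threshold, forward slips and rules that do not depend on the shear rate, and we solve for their steady state with the full propagator, at any shear rate, in any dimension and for any system size. The stress field is Gaussian, with a covariance proportional to the propagator. The flow curve is exactly a Bingham law in one model and a Herschel--Bulkley law of exponent $1/2$ in the other. We then derive matching upper and lower bounds on the fluctuations of the plastic strain. In a system of linear size $L$, their variance grows with time as $t^{1/2}+t/L$ in two dimensions and as $\ln t+t/L^2$ in three. The lower bounds extend to a broad class of models for which no solution is known. The critical avalanches of the quasistatic limit are not covered.
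\end{abstract}

\maketitle
\tableofcontents

\section*{Frequently used notations}

\begin{tabular}{cl}
$\Sigma$, $\gd$ & Macroscopic shear stress and shear rate \\
$\sigma_i$, $\epsilon_i$ & Stress and plastic strain of block $i$ \\
$y_i=\sigma_i-\sigma_c$ & Overshoot above the local threshold $\sigma_c$ \\
$K=-\mathcal{G}$, $g=K_{ii}$ & Elastic propagator (sign reversed) and its local term \\
$T=\eta\gd$ & Amplitude of the stress fluctuations \\
$y_\pm$ & $\max(\pm y,0)$ \\
$A\asymp B$ & $A/B$ lies between positive constants independent of $L$, $t$ and $\boldsymbol q$ \\
EPM & Elastoplastic model
\end{tabular}

\section*{Introduction}

Drag a brick across a table with a spring. If the brick sticks for a little too long, it goes too far when it finally moves. The tension in the spring, which exceeded the sliding friction by some amount, ends up below it by the same amount. \citet{BK1967} built a model of earthquakes from chains of sliding bricks. We shall see that a randomized form of this mirror rule makes it possible to solve a many-body problem of the same family, the steady flow of an amorphous solid.

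In elastoplastic models (EPM), such a solid is a lattice of blocks that slip and load one another through an elastic propagator. The review by \citet{Nicolas2018} traces the differences between these models and the depinning of an elastic line to two features of the propagator. First, its sign alternates, so that each block feels a mechanical noise. Second, it has soft modes, which cost no energy and along which the plastic strain can fluctuate without bound.

The consequences of the first feature have been worked out in mean field, by treating the noise as independent of the block that receives it \citep{HL1998,Jagla2015,LinWyart2016,Parley2023}. Those of the second have been studied through simulations and linearized arguments \citep{Tyukodi2016,Tyukodi2018,Tyukodi2019}. Recent work on the lattice problem still combines numerics with mean-field or qualitative reasoning \citep{Jocteur2026,Walker2026}. We know of no sheared EPM with the full propagator whose steady state has been found in closed form, nor of any for which the growth law of the plastic strain fluctuations has been proved.

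This article provides both. The models are defined in Sec.~\ref{sec:models}. Section~\ref{sec:block} solves them for one block, and Sec.~\ref{sec:steady} lifts this solution to the interacting lattice without approximation. Section~\ref{sec:soft} turns to the soft modes and determines how fast the plastic strain roughens and how far tracers move. In Sec.~\ref{sec:beyond} the lower bounds are extended beyond the solvable rules. Connections with other problems are gathered in Sec.~\ref{sec:related}, and we close with the limits of the approach. No simulation is used.

\section{The models}\label{sec:models}

\subsection{Blocks and elastic couplings}

Consider $N=L^d$ blocks on a periodic cubic lattice, with $L\geqslant3$ odd and a unit shear modulus. An initially unstressed sample is sheared at a rate $\gd>0$, so that its stress field is
\begin{equation}
\sigma(t)=\gd t\,\one-K\epsilon(t),\label{eq:stress}
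\end{equation}
where $\one=(1,\dots,1)$. For an incompressible medium \citep{Picard2004}, the Fourier transform of $K$ reads
\begin{equation}
K(\boldsymbol q)=\frac{4q_x^2q_y^2}{q^4}\quad(d=2),\qquad
K(\boldsymbol q)=\frac{4q_x^2q_y^2+q_z^2q^2}{q^4}\quad(d=3),\label{eq:kernel}
\end{equation}
for $\boldsymbol q\neq0$ in the first Brillouin zone. Strain control sets $K(0)=1$, i.e., $K\one=\one$. The soft modes, $K(\boldsymbol q)=0$, lie on the $q_x$ and $q_y$ axes.

Equation~\eqref{eq:kernel} will only be needed in Sec.~\ref{sub:counting}. Elsewhere $d$ is arbitrary, and $K$ is any real, symmetric, translation-invariant kernel with $0\leqslant K(\boldsymbol q)\leqslant1$ and $K(0)=1$. The vector of overshoots $y=\sigma-\sigma_c\one$ always belongs to the range of $K$, which is our state space.

\subsection{Local rules}

The dynamics follow four rules.
\begin{description}
\item[R1] Between events, all stresses grow at the rate $\gd$.
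\item[R2] Block $i$ yields at the rate $w(y_i)=(y_i)_+/\eta$, where $\eta$ is a constant. It never yields below the threshold.
\item[R3] On yielding, its overshoot jumps from $y$ to a value $x\in[-y,y]$ drawn from a law $R(y,dx)$. Its plastic strain increases by the slip $s=(y-x)/g\geqslant0$, and every stress $\sigma_j$ changes by $-sK_{ji}$.
\item[R4] The block becomes elastic again at once.
\end{description}
Rates that grow with the overshoot were studied by \citet{FerreroJagla2019}, and exponentially distributed slips by \citet{Jagla2015}. What is specific here is the law $R$, for which we consider two choices.

In the \emph{obstacle model},
\begin{equation}
x=y-\min(\zeta,2y),\label{eq:obstacle}
\end{equation}
where $\zeta$ is exponentially distributed with mean $\ell$. A slip $s$ releases an elastic energy $\sigma_is-gs^2/2$, and friction at the threshold stress consumes $\sigma_cs$. The two are equal when $gs=2y$. Equation~\eqref{eq:obstacle} thus says that the block slides until it meets an obstacle or until, like the brick, it runs out of energy.

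In the \emph{scale-free model},
\begin{equation}
x=Uy,\label{eq:scalefree}
\end{equation}
where $U\in[-1,1]$ is drawn afresh at each event from a fixed law. That law depends on one parameter $m>0$ and is given in Sec.~\ref{sub:scalefree}. In neither model do the local rules involve $\gd$.

\section{A single block under uniform loading}\label{sec:block}

\subsection{Balance condition}

Suppose for the moment that the slips of all other blocks are replaced with their mean rate $\gd$, as in the mean-field treatment of \citet{Martens2012}. Since $\sum_{j\neq i}K_{ij}=1-g$, the remaining block is loaded at the rate $g\gd$.

Let $p$ be the Gaussian density of mean $a>0$ and variance $v=g\eta\gd$. It is stationary for this block if the flux landing at $x$ makes up for yielding and loading, viz.,
\begin{equation}
\int dy\,p(y)w(y)R(y,dx)=p(x)w^*(x)\,dx,\qquad
w^*(x)\equiv w(x)+g\gd\,\frac{p'(x)}{p(x)}=\frac{a+x_-}{\eta}.\label{eq:balance}
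\end{equation}
Note that
\begin{equation}
w(y)-w^*(y)=(y-a)/\eta.\label{eq:ww}
\end{equation}
We now show that Eq.~\eqref{eq:balance} holds at every shear rate, with
\begin{equation}
a=\frac{g\eta}{\ell}\,\gd\quad\text{(obstacle model)},\qquad
a=m\,(g\eta\gd)^{1/2}\quad\text{(scale-free model)}.\label{eq:a}
\end{equation}

\subsection{The obstacle model}

With $a=v/\ell$, the density is $p(y)=p(0)\,e^{y/\ell-y^2/2v}$. A jump from $y>x$ ends at or below $x$ with probability $e^{-(y-x)/\ell}$ if $y\geqslant|x|$, and never otherwise. The downward flux through $x$ is therefore
\[
\int_{|x|}^\infty dy\,\frac{y}{\eta}\,p(y)\,e^{-(y-x)/\ell}
=\frac{p(0)}{\eta}\,e^{x/\ell}\int_{|x|}^\infty dy\,y\,e^{-y^2/2v}=g\gd\,p(x).
\]
It equals the upward flux due to the loading. Differentiating with respect to $x$ gives Eq.~\eqref{eq:balance}.

\subsection{The scale-free model}\label{sub:scalefree}

Equation~\eqref{eq:scalefree} commutes with a rescaling of $y$, so we may take $v=1$ and $a=m$. Define, for $k>0$,
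\[
f_k(x)=\int_0^\infty du\,u^{k-1}e^{-u^2/2+xu},\qquad\text{so that}\qquad f_k'=f_{k+1},\quad f_k''-xf_k'=kf_k.
\]
Multiply Eq.~\eqref{eq:balance} by $|x|^k$ and integrate over each half-line. By uniqueness of Mellin transforms, it is equivalent to
\begin{equation}
\Ex[U^k;U>0]=\frac{mf_{k+1}(m)}{f_{k+2}(m)},\qquad
\Ex[|U|^k;U<0]=\frac{mf_{k+1}(-m)+f_{k+2}(-m)}{f_{k+2}(m)}\qquad(k\geqslant0).\label{eq:moments}
\end{equation}
We must exhibit a probability law with these moments.

To this end, introduce an auxiliary Ornstein--Uhlenbeck process, $dZ=-Z\,dt+\sqrt2\,d\mathcal{B}-d\Lambda$. Here $\mathcal B$ is a Brownian motion, and the nondecreasing term $\Lambda$ reflects $Z$ at $m$ so that $Z\leqslant m$. Let $\theta$ be the first time at which $Z=m$. The function $f_k$ is bounded on $(-\infty,m]$, and It\^o's formula applied to $e^{-kt}f_k(Z_t)$ gives, for a start at $x\leqslant m$,
\[
\Ex_x\big[e^{-k\theta}\big]=\frac{f_k(x)}{f_k(m)},\qquad
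\Ex_x\int_0^\infty e^{-kt}\,d\Lambda_t=\frac{f_k(x)}{f_{k+1}(m)}.
\]
We define the law of $U$ by setting, for any bounded function $F$,
\begin{equation}
\Ex F(U)=m\,\Ex_m\!\int_0^\infty\! e^{-t}F(e^{-t})\,d\Lambda_t
+m\,\Ex_{-m}\!\int_0^\infty\! e^{-t}F(-e^{-t})\,d\Lambda_t
+\Ex_{-m}\big[e^{-2\theta}F(-e^{-\theta})\big].\label{eq:U}
\end{equation}
This is a positive measure on $[-1,1]$, and it has the moments~\eqref{eq:moments}. Its total mass is one, because
\[
f_2(m)-f_2(-m)=\int_{-\infty}^{\infty}du\,u\,e^{-u^2/2+mu}=m\,[f_1(m)+f_1(-m)].
\]

\subsection{Two properties shared by the models}

Besides the balance condition, we shall use only the following facts, in which $b$ and $c$ are positive constants:
\begin{align}
&R(y,dx)\geqslant c\,e^{-by}\,dx\quad\text{for }0<x<y,\label{eq:P1}\\
&\Phi(y)\equiv\int R(y,dx)\,(y^2-x^2)\to\infty\quad\text{as }y\to\infty.\label{eq:P2}
\end{align}
In the obstacle model, Eq.~\eqref{eq:P1} holds with $b=c=1/\ell$, and $\Phi(y)\geqslant y\,\Ex[\zeta;\zeta<y]$.

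In the scale-free model, drive two copies of $Z$ with the same noise, one started at $m$ and the other in the stationary law (a standard Gaussian restricted to $Z\leqslant m$). The first stays above the second, and the two coincide from the time the second reaches $m$. Hence $\Ex_m\,d\Lambda_t\geqslant\omega\,dt$, where $\omega>0$ is the stationary mean of $-Z$. By Eq.~\eqref{eq:U}, the law of $U$ is at least $m\omega\,dU$ on $(0,1)$. Thus $R(y,dx)\geqslant m\omega\,dx/y\geqslant m\omega e^{-y}dx$ for $0<x<y$, and $\Phi(y)=(1-\Ex U^2)\,y^2$ diverges.

\section{The steady state of the interacting system}\label{sec:steady}

Our first result is that, in both models and for all $d$, $L$ and $\gd$, \emph{the law of the stress field converges to the Gaussian distribution $P$ given by}
\begin{equation}
\av{\sigma_i}=\Sigma=\sigma_c+a,\qquad
\av{(\sigma_i-\Sigma)(\sigma_j-\Sigma)}=TK_{ij},\qquad T=\eta\gd.\label{eq:result1}
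\end{equation}
In view of Eq.~\eqref{eq:a}, the flow curves are exactly
\begin{equation}
\Sigma=\sigma_c+\frac{g\eta}{\ell}\,\gd
\qquad\text{and}\qquad
\Sigma=\sigma_c+m\sqrt{g\eta}\;\gd^{1/2}.\label{eq:flow}
\end{equation}

\subsection{The dynamics are well defined}

Let $K^+$ be the inverse of $K$ on its range, and set $H=\frac12\,y\cdot K^+y$. An event at $i$ changes $H$ by $-sy_i+gs^2/2=(x^2-y_i^2)/2g\leqslant0$. Between events, $\dot H=\gd\sum_iy_i\leqslant\gd\sqrt{2NH}$, since $|y|^2\leqslant2H$.

Therefore $|y|$ grows at most linearly in time along any history. The rates stay bounded on finite time intervals, and events cannot accumulate. Starting from $P$, all the observables used below have finite moments.

\subsection{Stationarity}

Fix a block $i$, let $e_i$ be the corresponding unit vector, and split the state as
\begin{equation}
y=y^\perp+\frac{y_i}{g}\,Ke_i.\label{eq:split}
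\end{equation}
An event at $i$ moves $y$ along $Ke_i$. It changes $y_i$ and leaves $y^\perp$ untouched. Under $P$, the covariance of $y_j^\perp$ with $y_i$ is $TK_{ji}-(K_{ji}/g)\,Tg=0$. So $y_i$ is independent of $y^\perp$, and its density is $p$, with $v=gT$.

We can thus apply Eq.~\eqref{eq:balance} at fixed $y^\perp$. Events at $i$ bring a probability flux $w^*(y_i)P(y)$ to the state $y$, and they remove $w(y_i)P(y)$ from it. Because $K^+\one=\one$, the loading contributes $-\gd\,\one\cdot\nabla P=P\sum_i(y_i-a)/\eta$. The master equation then reads
\begin{equation}
\partial_tP=P\sum_i\Big[w^*(y_i)-w(y_i)+\frac{y_i-a}{\eta}\Big],\label{eq:master}
\end{equation}
and each bracket vanishes by Eq.~\eqref{eq:ww}.

This stationary solution is an invariant law of the process. To see it, integrate Eq.~\eqref{eq:master} along the loading direction. Induction on $n$ shows that the histories that start from $P$ and contain at most $n$ events give a density bounded by $P$ at time $t$. Their total probability tends to one as $n\to\infty$, so the full density equals $P$.

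\subsection{Is this state actually reached?}

We use Theorem 5.1 of \citet{MT1993}. It ensures that a nonexplosive Markov process, of generator $\mathcal L$, converges in total variation to a unique invariant law from every initial state, under two conditions:
\begin{enumerate}
\item[(i)] There is a nonnegative, locally bounded $H$ such that $\mathcal LH$ is bounded above, and $\mathcal LH\leqslant-1$ outside a compact set.
\item[(ii)] Compact sets are petite for the chain sampled at integer times. It suffices that, for each compact set, the laws at some integer time of the processes started in that set all dominate one nonzero measure.
\end{enumerate}
Condition (i) follows from Eq.~\eqref{eq:P2}, since
\[
\mathcal LH=\sum_i\Big[\gd\,y_i-\frac{w(y_i)\Phi(y_i)}{2g}\Big]\leqslant\sum_i\big(\mathrm{cst}-\gd\,|y_i|\big).
\]

For (ii), write the states of the compact set as $y=-Ku^0$ with $|u_i^0|\leqslant u_*$. Consider the histories with no event before time $t-1$ and exactly one event per block in $[t-1,t]$, with slips $s_i=u_*+\xi_i-u_i^0$ and $\xi_i\in[1,2]$. For a large enough integer $t$, all overshoots exceed $g(2u_*+2)$ throughout this last interval. By Eq.~\eqref{eq:P1}, the density of $\xi$ on $[1,2]^N$ is then bounded below, uniformly in $u^0$. The final state $\gd t\one-K(u_*\one+\xi)$ does not depend on $u^0$. This gives (ii) and completes the derivation of Eq.~\eqref{eq:result1}.

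\subsection{Why does mechanical noise leave no trace?}\label{sub:noise}

The local stress distribution is exactly that of the noiseless block of Sec.~\ref{sec:block}. This may come as a surprise, because the kicks received from other blocks are neither weak nor of one sign.

To examine the point, denote by $\av{A}_i=\av{w(y_i)\int R(y_i,dx)\,A}$ the mean sum of a quantity $A$ over the events at $i$, per unit time. Denote by $\delta_iF$ the change of a function $F(y)$ in such an event. Equations~\eqref{eq:balance}, \eqref{eq:ww} and \eqref{eq:split} give
\begin{equation}
\av{\delta_iF}_i=-\frac1\eta\av{(y_i-a)F}.\label{eq:ibp}
\end{equation}
We write $r=\av{1}_i$ for the yield rate and set $D_0=\av{s^2}_i$. Taking $F=y_i$ and $F=(y_i-a)^2$ in Eq.~\eqref{eq:ibp}, we obtain
\begin{equation}
\av{s}_i=\gd,\qquad\av{(y_i-a)\,s}_i=gD_0/2.\label{eq:means}
\end{equation}
The mean of $y_i-a$ at given $y_j$ is $K_{ij}(y_j-a)/g$. Events at $j$ therefore change the variance of $y_i$ at the rate
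\begin{equation}
\underbrace{K_{ij}^2D_0}_{\text{noise}}\;-\;\underbrace{2K_{ij}\av{(y_i-a)\,s}_j}_{\text{reaction}}=0.\label{eq:reaction}
\end{equation}
A closure in which the kicks are independent of the receiving block keeps the first term and loses the second. In the present models the lost term is exactly as large as the one that is kept, at any distance and in any dimension.

\section{Soft modes and the growth of plastic strain fluctuations}\label{sec:soft}

Set the origin of time in the steady state. Let $u_i(t)=\epsilon_i(t)-\epsilon_i(0)-\gd t$, and define the structure factor
\[
S(\boldsymbol q,t)=\av{|u(\boldsymbol q,t)|^2},\qquad u(\boldsymbol q,t)=N^{-1/2}\sum_ju_j(t)\,e^{-i\boldsymbol q\cdot\boldsymbol r_j}.
\]
Our second result is that, \emph{for all $\boldsymbol q$, $t$ and $L$,}
\begin{equation}
\frac{D_-}{3}\min\Big(t,\frac{2T}{D_+K(\boldsymbol q)}\Big)\leqslant S(\boldsymbol q,t)\leqslant\min\Big(D_+t,\frac{4T}{K(\boldsymbol q)}\Big),\label{eq:result2}
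\end{equation}
with $1/0=\infty$. Here $D_-=\gd^2/r$ and $D_+=(\sqrt{D_0}+5B)^2$, where $B$ is defined below. These constants refer to a single block, and they involve the kernel only through $g$.

It is enough to derive these bounds for $S(t)=\av{X(t)^2}$, where $X=\psi\cdot u$ and $\psi$ is a cosine or sine wave of unit norm. Write $\kappa=K(\boldsymbol q)$ and $z=\psi\cdot(y-a\one)$. Equations~\eqref{eq:stress} and \eqref{eq:result1} give
\begin{equation}
z(t)=z(0)-\kappa X(t),\qquad\av{z^2}=T\kappa.\label{eq:z}
\end{equation}
This already yields $S\leqslant4T/\kappa$. We shall also use the standard fact that the variance of a martingale is at least the mean sum of the squares of its jumps. The martingales below jump only at plastic events, as usual for piecewise deterministic processes \citep{Davis1993}.

\subsection{An estimate for one block}

Let $J(y)=w(y)\int R(y,dx)(y-x)/g-\gd$ be the excess slip rate. Its mean vanishes by Eq.~\eqref{eq:means}. We claim that there is a constant $B$ such that, for any square-integrable $F$,
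\begin{equation}
|\av{J(y_i)F}|\leqslant B\,\av{(\delta_iF)^2}_i^{1/2}.\label{eq:B}
\end{equation}
We may assume that $F$ is a function of one variable. The general case follows by fixing $y^\perp$, averaging over it and using the Cauchy--Schwarz inequality.

Set $\Pi(dy,dx)=p(y)w(y)\,dy\,R(y,dx)$ and $\mathcal E_0=\int\Pi\,[F(x)-F(y)]^2$. Let $\bar F$ be the mean of $F$ for the bounded weight $\nu(y)=y\,e^{-by}p(y)$ on $y>0$. By Eq.~\eqref{eq:P1}, $\Pi\geqslant(c/\eta)\,\nu(y)\,dy\,dx$ for $0<x<y$. Hence, with $C$ standing for various constants,
\begin{equation}
\int\nu\,(F-\bar F)^2=\frac{1}{\int\nu}\iint_{0<x<y}\nu(y)\nu(x)[F(y)-F(x)]^2\,dy\,dx\leqslant C\mathcal E_0.\label{eq:poincare}
\end{equation}
The marginal of $\Pi$ in $x$ is $pw^*$, and $\int pJ=0$, so that
\[
\int pJF=\int\Pi(dy,dx)\,\frac{J(x)}{w^*(x)}\Big\{[F(x)-F(y)]+[F(y)-\bar F]\Big\}.
\]
Since $|x|\leqslant y$ and $w^*\geqslant a/\eta$, we have $|J(x)/w^*(x)|\leqslant C(1+y^2)$. Applying Cauchy--Schwarz to each term gives
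\[
\Big|\int pJF\Big|\leqslant C\Big[\int_0^\infty\! p\,y(1+y^2)^2\Big]^{1/2}\mathcal E_0^{1/2}
+C\Big[\int_0^\infty\! p\,y(1+y^2)^2e^{by}\Big]^{1/2}\Big[\int\nu\,(F-\bar F)^2\Big]^{1/2}.
\]
The Gaussian integrals converge, and Eq.~\eqref{eq:poincare} concludes the argument. The constant $B$ stays bounded as long as $g$ stays away from zero.

\subsection{Upper bound}

We follow the resolvent method of \citet{KV1986}, in its form for irreversible dynamics \citep{KLO2012}. Write
\[
X(t)=M(t)+\int_0^tV\,dt',\qquad V=\sum_i\psi_iJ(y_i),
\]
where $M$ is the martingale of compensated slips, with $\av{M(t)^2}=D_0t$.

For $\lambda>0$, let $F=(\lambda-\mathcal L)^{-1}V$ and $Q=-\av{F\mathcal LF}$. By stationarity, the martingale
\[
M_F(t)=F(y(t))-F(y(0))-\int_0^t\mathcal LF\,dt'
\]
has variance $2Qt$. Its jumps are the $\delta_iF$, whence $\sum_i\av{(\delta_iF)^2}_i\leqslant2Q$. Equation~\eqref{eq:B} and $\sum_i\psi_i^2=1$ then imply
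\[
\lambda\av{F^2}+Q=\av{VF}\leqslant B\sqrt{2Q}.
\]
It follows that $Q\leqslant2B^2$ and $\lambda\av{F^2}\leqslant B^2/2$.

Now choose $\lambda=1/t$ in the identity
\[
\int_0^tV\,dt'=\lambda\int_0^tF\,dt'-F(y(t))+F(y(0))+M_F(t).
\]
The first three terms each have a root mean square of at most $B\sqrt{t/2}$, and the last one of at most $2B\sqrt t$. Their sum is below $5B\sqrt t$, so that
\begin{equation}
S(t)\leqslant D_+t.\label{eq:upper}
\end{equation}

\subsection{Lower bound}

Let $h_\tau(y)$ be the mean of $X(\tau)$ for an initial state $y$. The process $X(t')+h_{t-t'}(y(t'))$, for $0\leqslant t'\leqslant t$, is a martingale that ends at $X(t)$. In an event at $i$ it jumps by $\Gamma_i=\psi_is+\delta_ih_\tau$, with $\tau=t-t'$. Therefore
\begin{equation}
S(t)\geqslant\int_0^td\tau\sum_i\av{\Gamma_i^2}_i\geqslant\frac1r\int_0^td\tau\Big[\sum_i\psi_i\av{\Gamma_i}_i\Big]^2,\label{eq:CS}
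\end{equation}
where the last step is Cauchy--Schwarz, with $\sum_i\psi_i^2\av{1}_i=r$.

The bracket can be computed exactly. By Eqs.~\eqref{eq:ibp} and \eqref{eq:means}, it equals
\[
\gd-\av{zh_\tau}/\eta=\gd-\av{z(0)X(\tau)}/\eta.
\]
For $\kappa>0$, squaring the first relation in Eq.~\eqref{eq:z} and using stationarity gives $\av{z(0)X(\tau)}=\kappa S(\tau)/2$. The same holds for $\kappa=0$, because $z$ then vanishes identically. We arrive at a closed inequality,
\begin{equation}
S(t)\geqslant D_-\int_0^td\tau\,\Big[1-\frac{\kappa S(\tau)}{2T}\Big]^2.\label{eq:closed}
\end{equation}
Set $t_\kappa=2T/(D_+\kappa)$. By Eq.~\eqref{eq:upper}, the bracket is at least $1-\tau/t_\kappa$ for $\tau\leqslant t_\kappa$. Integrating up to $\min(t,t_\kappa)$ gives $S(t)\geqslant D_-\min(t,t_\kappa)/3$, which completes the derivation of Eq.~\eqref{eq:result2}.

\subsection{Roughening and tracer motion}\label{sub:counting}

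We now specialize to the kernels~\eqref{eq:kernel} at a fixed shear rate. Their local term $g$ is bounded away from zero, uniformly in $L$, so Eq.~\eqref{eq:result2} amounts to
\[
S(\boldsymbol q,t)\asymp\min[t,1/K(\boldsymbol q)].
\]

Two observables are of interest. One is the spatial variance $W$ of the accumulated plastic strain. The other is the mean square nonaffine displacement $\Delta^2$ of tracers \citep{Martens2011}, which we attach to fixed lattice sites. A plastic strain $u$ creates the force density $-i(q_y,q_x,0)\,u(\boldsymbol q)$. The displacement is the transverse part of this force divided by $q^2$, and its squared modulus is $[1-K(\boldsymbol q)]\,|u(\boldsymbol q)|^2/q^2$. Thus
\begin{equation}
W(t)=\frac1N\sum_{\boldsymbol q\neq0}S(\boldsymbol q,t),\qquad
\Delta^2(t)=\frac1N\sum_{\boldsymbol q\neq0}\frac{1-K(\boldsymbol q)}{q^2}\,S(\boldsymbol q,t).\label{eq:W}
\end{equation}

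Write $\boldsymbol q=2\pi\boldsymbol n/L$ and group the modes into shells $\max_\alpha|n_\alpha|=k$, with $1\leqslant k\leqslant(L-1)/2$. If $n_\perp$ is the distance from $\boldsymbol n$ to the nearest soft axis, then $K\asymp(n_\perp/k)^2$. Each shell contains four soft modes. Summing over $n_\perp$, we find for $t\geqslant2$
\begin{equation}
\sum_{\text{shell }k}\min\Big(t,\frac1K\Big)\asymp t+\sum_{n=1}^kn^{d-2}\min\Big(t,\frac{k^2}{n^2}\Big)\asymp
\begin{cases}t+k\,t^{1/2}&(d=2),\\[2pt] t+k^2\ln t&(d=3).\end{cases}\label{eq:shell}
\end{equation}
The last step follows by splitting the sum at $n=k/\sqrt t$ when $k\geqslant\sqrt t$. When $k<\sqrt t$, the term $t$ dominates.

The factor $1-K$ does not alter these orders of magnitude, because a finite fraction of each shell has $K\leqslant1/2$ and these modes give the largest terms. Summing Eq.~\eqref{eq:shell} over $k$, with the weight $L^{-d}$ for $W$ and $L^{2-d}k^{-2}$ for $\Delta^2$, yields Table~\ref{tab:growth}.

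\begin{table}[h]
\caption{\label{tab:growth}Growth laws in the steady flow of both models. The first two rows hold as upper and lower bounds, up to constant factors, uniformly in $L$ and in $t\geqslant2$.}
\begin{tabular}{l|c|c}
\hline\hline
 & $d=2$ & $d=3$\\
\hline
Plastic strain variance $W(t)$ & $t^{1/2}+t/L$ & $\ln t+t/L^2$\\
Mean square displacement $\Delta^2(t)$ & $t^{1/2}\ln L+t$ & $\ln t+t/L$\\
Onset of the linear growth of $W$ & $t\sim L^2$ & $t\sim L^2\ln L$\\
\hline\hline
\end{tabular}
\end{table}

The diffusive growth of $W$ described by \citet{Nicolas2018} is thus recovered, but only as a finite-size regime, with a slope that vanishes as $L^{1-d}$. In a large sample, the roughening is due to the modes that are nearly soft, and it is subdiffusive.

This sequence of regimes matches the qualitative findings of \citet{Tyukodi2016,Tyukodi2018}, who observed a subdiffusive transient that lengthens with $L$, followed by a diffusivity that decreases with $L$. Their simulations are quasistatic, however, so their exponents need not coincide with ours. Subdiffusive tracers were also reported by \citet{Ferrero2014}, in a two-dimensional EPM at rest.

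\section{Beyond the solvable rules}\label{sec:beyond}

Could the unbounded roughening be a peculiarity of our two models? We now show that the lower bounds survive in a class whose steady state is unknown.

Keep Eq.~\eqref{eq:stress}, with any initial stress. Let the blocks yield at any continuously differentiable rate $w(\sigma)$ such that
\[
0<w_0\leqslant w\leqslant w_1,\qquad|w'|\leqslant w_2.
\]
The floor $w_0$ may represent a small thermal activity. Let the slips be drawn independently from any absolutely continuous density $\varrho(s)$ with a finite variance and a finite Fisher information $I=\int\varrho'^2/\varrho$. Our third result is that \emph{there is a constant $c'>0$, depending only on $w_0$, $w_1$, $w_2$ and $I$, such that}
\begin{equation}
S(\boldsymbol q,t)\geqslant c'\min[t,1/K(\boldsymbol q)]\qquad\text{for }t\geqslant2/w_0.\label{eq:result3}
\end{equation}
By Sec.~\ref{sub:counting}, the first two rows of Table~\ref{tab:growth} are then lower bounds for all these models, at such times.

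The derivation uses an integration by parts on the jump sizes, in the manner of \citet{Bismut1983}. With $\psi$, $\kappa$ and $X$ as before, set $\tau=\max[2/w_0,\min(t,1/\kappa)]\leqslant t$. Condition on the history up to $t-\tau$, which can only reduce the mean variance, and restart the clock there. A history with events $(t_n,i_n,s_n)$ in $[0,\tau]$ has the density
\[
\mathcal P=\prod_n\varrho(s_n)\,w\big(\sigma_{i_n}(t_n^-)\big)\,\exp\Big[-\sum_i\int_0^\tau w(\sigma_i)\,dt'\Big].
\]
Let $A_i(t')$ be the time elapsed since the last event at $i$, or since $0$ if there was none. The floor on the rate gives $\av{A_i}\leqslant1/w_0$ and $\av{A_i^2}\leqslant2/w_0^2$.

Consider the derivative
\[
\mathcal D=\sum_n\psi_{i_n}A_{i_n}(t_n^-)\,\frac{\partial}{\partial s_n},
\]
whose coefficients do not depend on the slips. The waiting times at a block add up to the time of its last event, so $\mathcal D\epsilon_i(t')=\psi_i[t'-A_i(t')]$. Using $K\psi=\kappa\psi$ and $K(\boldsymbol q)\leqslant1$, we get
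\[
\av{\mathcal DX}\geqslant\tau-\frac1{w_0}\geqslant\frac\tau2,\qquad
\av{|\mathcal D\sigma(t')|^2}\leqslant2\tau^2\kappa^2+\frac4{w_0^2}.
\]

Integrating by parts in the slips gives $\av{\mathcal DX}=-\av{XY}$, with
\[
Y=\mathcal D\ln\mathcal P=\sum_n\psi_{i_n}A_{i_n}(t_n^-)\frac{\varrho'(s_n)}{\varrho(s_n)}
+\sum_i\int_0^\tau\frac{w'(\sigma_i)}{w(\sigma_i)}\,\mathcal D\sigma_i\,\big[d\mathcal N_i-w(\sigma_i)\,dt'\big].
\]
Here $\mathcal N_i$ counts the events at $i$, and the integrand is evaluated just before $t'$. The sum over the number of events converges because the rates are bounded.

Both terms of $Y$ are martingales of zero mean, and they are orthogonal since $\int\varrho'=0$. Therefore
\[
\av{Y^2}\leqslant\tau\Big[\frac{2Iw_1}{w_0^2}+\frac{w_2^2}{w_0}\Big(2\tau^2\kappa^2+\frac4{w_0^2}\Big)\Big]\leqslant C\tau,
\]
where we used $\tau\kappa\leqslant\max(2/w_0,1)$. By Cauchy--Schwarz, the variance of $X$ is at least $\av{\mathcal DX}^2/\av{Y^2}\geqslant\tau/4C$. This proves Eq.~\eqref{eq:result3}.

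\section{Related topics}\label{sec:related}

\subsection{Irreversible Monte Carlo methods}

The idea of preserving a Gibbs measure through ballistic motion, interrupted at a rate given by the positive part of an energy gradient, comes from event-chain Monte Carlo and related samplers \citep{Bernard2009,Peters2012,Bierkens2019}. These have been analyzed for harmonic chains \citep{Krauth2024}. In such algorithms, an event changes an auxiliary velocity. Here the velocity is the imposed shear, which never changes, and an event is a finite forward slip. The identity $K\one=\one$ is what allows each block to compensate for its own share of the loading.

\subsection{Elastic lines and linear theories}

If $K(\boldsymbol q)\geqslant K_{\min}>0$, as for an elastic line held by springs, Eq.~\eqref{eq:result2} gives $W\leqslant4T/K_{\min}$. For our rules, it is thus the spectrum of the propagator that separates roughening from saturation, whatever its signs in real space. This confirms the scenario put forward by \citet{Tyukodi2016}.

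The form $\min(t,1/K)$ is also what a linear Langevin equation for each mode would give. The content of Eq.~\eqref{eq:result2} is that it holds for a nonlinear threshold dynamics, with no linearization. For a soft mode, Eq.~\eqref{eq:closed} reduces to $S\geqslant\gd^2t/r$, which has the form of the known bounds on current fluctuations in terms of activity \citep{Garrahan2017}.

\subsection{Stress correlations and effective temperatures}

Anisotropic $r^{-d}$ stress correlations are expected in amorphous solids on the grounds of mechanical balance and isotropy \citep{Lemaitre2017}. Equation~\eqref{eq:result1} gives the correlations of the shear stress at all distances, with their amplitude, in a flowing state. Their shape does not depend on $\gd$, so a snapshot reveals the shear rate through this amplitude and not through a correlation length.

Although $P$ is a Gibbs measure at the temperature $T=\eta\gd$, the dynamics never run backwards, and the yield rate at a given stress does not involve $T$. An exact effective temperature therefore need not be an activation temperature.

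\section{Outlook}

We have obtained the steady state and the flow curve of two spatially resolved EPM, and the growth exponents of their plastic strain fluctuations, while keeping the full elastic propagator. The solution shows that a reaction term, absent from closures with independent kicks, can cancel the broadening due to mechanical noise entirely. It also supplies exact values against which numerical schemes and approximations can be tested at any system size.

Its limits should be kept in mind. The models are scalar, and the blocks are not advected. The bounds of Table~\ref{tab:growth} fix exponents but not prefactors, and their constants depend on $\gd$. Above all, the solvable rules tie the size of a slip to the overshoot, so that slips shrink as $\gd\to0$. The Herschel--Bulkley exponent in Eq.~\eqref{eq:flow} reflects the scale invariance of the local rule, and it does not signal a critical point. We make no claim about the avalanche, pseudogap or flow exponents of models whose slips remain finite in the quasistatic limit.

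For those models, a natural next step is to ask how much of the cancellation in Eq.~\eqref{eq:reaction} remains. Another is to extend Eq.~\eqref{eq:result3} to strict thresholds, for which the smoothness of the yield rate can no longer be used.

\begin{thebibliography}{99}
\bibitem[Bernard \emph{et al.}(2009)]{Bernard2009} Bernard, E.~P., W. Krauth, and D.~B. Wilson (2009), Phys. Rev. E \textbf{80}, 056704.
\bibitem[Bierkens \emph{et al.}(2019)]{Bierkens2019} Bierkens, J., P. Fearnhead, and G. Roberts (2019), Ann. Statist. \textbf{47}, 1288.
\bibitem[Bismut(1983)]{Bismut1983} Bismut, J.-M. (1983), Z. Wahrsch. Verw. Gebiete \textbf{63}, 147.
\bibitem[Burridge and Knopoff(1967)]{BK1967} Burridge, R., and L. Knopoff (1967), Bull. Seismol. Soc. Am. \textbf{57}, 341.
\bibitem[Davis(1993)]{Davis1993} Davis, M.~H.~A. (1993), \emph{Markov Models and Optimization} (Chapman and Hall).
\bibitem[Ferrero and Jagla(2019)]{FerreroJagla2019} Ferrero, E.~E., and E.~A. Jagla (2019), Soft Matter \textbf{15}, 9041.
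\bibitem[Ferrero \emph{et al.}(2014)]{Ferrero2014} Ferrero, E.~E., K. Martens, and J.-L. Barrat (2014), Phys. Rev. Lett. \textbf{113}, 248301.
\bibitem[Garrahan(2017)]{Garrahan2017} Garrahan, J.~P. (2017), Phys. Rev. E \textbf{95}, 032134.
\bibitem[H\'ebraud and Lequeux(1998)]{HL1998} H\'ebraud, P., and F. Lequeux (1998), Phys. Rev. Lett. \textbf{81}, 2934.
\bibitem[Jagla(2015)]{Jagla2015} Jagla, E.~A. (2015), Phys. Rev. E \textbf{92}, 042135.
\bibitem[Jocteur \emph{et al.}(2026)]{Jocteur2026} Jocteur, T., K. Martens, E. Bertin, and R. Mari (2026), arXiv:2606.23914.
\bibitem[Kipnis and Varadhan(1986)]{KV1986} Kipnis, C., and S.~R.~S. Varadhan (1986), Commun. Math. Phys. \textbf{104}, 1.
\bibitem[Komorowski \emph{et al.}(2012)]{KLO2012} Komorowski, T., C. Landim, and S. Olla (2012), \emph{Fluctuations in Markov Processes} (Springer).
\bibitem[Krauth(2024)]{Krauth2024} Krauth, W. (2024), arXiv:2411.11690.
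\bibitem[Lema\^itre(2017)]{Lemaitre2017} Lema\^itre, A. (2017), Phys. Rev. E \textbf{96}, 052101.
\bibitem[Lin and Wyart(2016)]{LinWyart2016} Lin, J., and M. Wyart (2016), Phys. Rev. X \textbf{6}, 011005.
\bibitem[Martens \emph{et al.}(2011)]{Martens2011} Martens, K., L. Bocquet, and J.-L. Barrat (2011), Phys. Rev. Lett. \textbf{106}, 156001.
\bibitem[Martens \emph{et al.}(2012)]{Martens2012} Martens, K., L. Bocquet, and J.-L. Barrat (2012), Soft Matter \textbf{8}, 4197.
\bibitem[Meyn and Tweedie(1993)]{MT1993} Meyn, S.~P., and R.~L. Tweedie (1993), Adv. Appl. Probab. \textbf{25}, 518.
\bibitem[Nicolas \emph{et al.}(2018)]{Nicolas2018} Nicolas, A., E.~E. Ferrero, K. Martens, and J.-L. Barrat (2018), Rev. Mod. Phys. \textbf{90}, 045006; arXiv:1708.09194.
\bibitem[Parley and Sollich(2023)]{Parley2023} Parley, J.~T., and P. Sollich (2023), arXiv:2310.07843.
\bibitem[Peters and de With(2012)]{Peters2012} Peters, E.~A.~J.~F., and G. de With (2012), Phys. Rev. E \textbf{85}, 026703.
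\bibitem[Picard \emph{et al.}(2004)]{Picard2004} Picard, G., A. Ajdari, F. Lequeux, and L. Bocquet (2004), Eur. Phys. J. E \textbf{15}, 371.
\bibitem[Tyukodi \emph{et al.}(2016)]{Tyukodi2016} Tyukodi, B., S. Patinet, S. Roux, and D. Vandembroucq (2016), Phys. Rev. E \textbf{93}, 063005.
\bibitem[Tyukodi \emph{et al.}(2018)]{Tyukodi2018} Tyukodi, B., D. Vandembroucq, and C.~E. Maloney (2018), Phys. Rev. Lett. \textbf{121}, 145501.
\bibitem[Tyukodi \emph{et al.}(2019)]{Tyukodi2019} Tyukodi, B., D. Vandembroucq, and C.~E. Maloney (2019), arXiv:1905.07388.
\bibitem[Walker and Fielding(2026)]{Walker2026} Walker, S.~B., and S.~M. Fielding (2026), arXiv:2610.29615.
\end{thebibliography}

\end{document}
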